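\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem*{THEOA}{Theorem A}
\newtheorem*{THEOB}{Theorem B}
\newtheorem*{THEOC}{Theorem C}
\newtheorem*{THEOD}{Theorem D}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{cor}{Corollary}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\spc}{sp}
\DeclareMathOperator{\Spec}{Spec}

\title[GT-rigid representations are $q$-deformations]
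{GT-rigid representations of braid groups are $q$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf R\'esum\'e.}
Une d\'eformation formelle, en une repr\'esentation du groupe de tresses,
d'une repr\'esentation du groupe sym\'etrique est dite GT-rigide si son
caract\`ere est fix\'e par le groupe de Grothendieck--Teichm\"uller $GT_1$.
Nous montrons qu'en chaque dimension ces caract\`eres sont les
sp\'ecialisations d'un nombre fini de caract\`eres universels. Les valeurs de
ceux-ci sont des polyn\^omes de Laurent \`a coefficients alg\'ebriques,
entiers hors de $2$.

\bigskip

\noindent{\bf Abstract.}
A representation of the braid group that formally deforms a representation of
the symmetric group is called GT-rigid if its character is fixed by the
Grothendieck--Teichm\"uller group $GT_1$. We prove that, in each dimension,
these characters are exactly the specializations of finitely many universal
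ones. The values of the universal characters are Laurent polynomials with
algebraic coefficients, integral away from $2$. On the infinitesimal side, the
GT-rigid representations form finitely many families, each parametrized by a
rational vector space of eigenvalues. Thus the polynomiality given by the
Drinfeld--Kohno theorem follows from Galois invariance alone. For real
Knizhnik--Zamolodchikov systems it follows from the reality of the monodromy
traces.

\section{Introduction}

Let $k$ be a field of characteristic $0$. A Drinfeld associator $\Phi$ over $k$
turns each representation $\rho$ of the infinitesimal braid algebra into a
representation $\widehat\Phi(\rho)$ of the braid group $B_n$ over $k[[h]]$
\cite{Dr}. For the associator $\Phi_{KZ}$ this is the monodromy of the
connection
\begin{equation}\label{kz}
d-\frac{h}{2\pi\ii}\sum_{i<j}\rho(t_{ij})\,d\log(z_i-z_j).
\end{equation}
Associators form a torsor under $GT_1(k)$, and in general $\widehat\Phi(\rho)$
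moves with $\Phi$. Marin \cite{Ma} singled out the absolutely irreducible
representations whose isomorphism class does not move, and called them
GT-rigid. He attached to each of them a projective representation of $GT_1(k)$,
and hence, when $k=\Q_l$, of $\Gal(\Qb|\Q(\mu_{l^\infty}))$.

Two questions lie behind this paper. One is to know what the GT-rigid
representations are. The examples in \cite{Ma} come from Iwahori--Hecke
algebras, Birman--Wenzl--Murakami algebras and quantum groups. Their traces are
Laurent polynomials in exponentials of $h$. In each case this has a particular
cause, such as a presentation over a ring of Laurent polynomials or the theorem
of Kohno and Drinfeld \cite{Ko,Dr}. Two further causes of algebraicity are
known: rigidity in the sense of Katz \cite{Kz}, and the existence of shift
operators, studied by Etingof and Varchenko \cite{EV}. The definition of
GT-rigidity provides none of these structures.

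The other question is arithmetic. The Galois group of $\Q$ acts on $l$-adic
local systems on configuration spaces, and one would like to know the fixed
points. Finiteness theorems are available for points fixed by an open subgroup
\cite{Li1,Li2}; they rest on Frobenius weights. GT-rigid representations are
fixed only over the whole cyclotomic tower, where there is no Frobenius
element, and they occur in continuous families.

\medskip

Throughout, $B$ denotes either $B_n$ or the pure braid group $P_n$, and $\BB$ is
the corresponding infinitesimal algebra. A \emph{deformation} is a
representation $B\to GL_N(k[[h]])$ whose restriction to $P_n$ is trivial modulo
$h$. We call it \emph{GT-rigid} if its character is fixed by $GT_1(k)$. For
absolutely irreducible deformations this is the definition of \cite{Ma}. Our
main result is the following.

\begin{THEOA}
Fix $n$ and $N$. There are a number field $K$ and finitely many characters of
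degree $N$,
$$E_j:B\longrightarrow \cO_K[\tfrac12][q_1^{\pm1},\dots,q_{d_j}^{\pm1}],$$
with the following property. Let $k\supset K$ be algebraically closed. A
deformation of dimension $N$ is GT-rigid if and only if its character is
obtained from some $E_j$ by substituting for the $q_i$ Puiseux power series in
$h$ with constant term $1$.
\end{THEOA}

A representation $\rho$ of $\BB$ is called GT-rigid if the character of
$\widehat\Phi(\rho)$ does not depend on $\Phi$. We call \emph{residues} the
elements $t_{ij}$ and $\sum_{i\neq j}t_{ij}$ (with $j$ fixed) of $\BB$. Consider
the pairs $(\rho,\alpha)$, where $\rho$ is a semisimple GT-rigid representation
of dimension $N$, taken up to isomorphism, and $\alpha\in\mathbb A^r$ lists the
eigenvalues of the residues in $\rho$. These pairs form an affine variety $Z$
over $\Q$.

\begin{THEOB}
The map $(\rho,\alpha)\mapsto\alpha$ sends each irreducible component $Y$ of
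$Z_{\Qb}$ isomorphically onto a linear subspace $L\subset\mathbb A^r$ defined
over $\Q$. There are a number field $K$ and a lattice of rational linear forms
$\mu$ on $L$ such that, for $b\in B$ and $(\rho,\alpha)\in Y$,
$$\tr\widehat\Phi(\rho)(b)=\sum_\mu e_\mu(b)\exp(\mu(\alpha)h).$$
The sum is finite, and $e_\mu(b)\in\cO_K[\frac12]$ does not depend on the point
of $Y$.
\end{THEOB}

In particular, only finitely many semisimple GT-rigid representations have given
residue eigenvalues. The next statement makes the hypothesis of these theorems
concrete. It is a short consequence of the recent proof of the
Deligne--Drinfeld conjecture \cite{OA,Wi}. We write
$\overline\Phi(x,y)=\Phi(-x,-y)$.

\begin{THEOC}
{\rm(a)} Let $k\supset\Q_l$ with $l$ odd. A deformation is GT-rigid if and only
if its character is fixed by $\Gal(\Qb|\Q(\mu_{l^\infty}))$.

{\rm(b)} A complex representation $\rho$ of $\BB$ is GT-rigid if and only if
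$\Phi_{KZ}$ and $\overline\Phi_{KZ}$ give it the same character. If $\rho$ is
real, this means that the monodromy traces of \eqref{kz} are real for real $h$.
\end{THEOC}

For $B=P_3$ we obtain a statement about classical Fuchsian systems.

\begin{THEOD}
Let $A_0,A_1\in M_N(\R)$. Suppose that all monodromy traces of
$$\frac{dF}{dz}=\frac{h}{2\pi\ii}\Bigl(\frac{A_0}{z}+\frac{A_1}{z-1}\Bigr)F$$
are real for real $h$. Then each trace is a finite sum $\sum e_\mu\exp(\mu h)$.
The $\mu$ are rational linear combinations of eigenvalues of $A_0$, $A_1$ and
$A_0+A_1$, and the $e_\mu$ are algebraic numbers, integral away from $2$. Up to
conjugacy, only finitely many semisimple pairs with given eigenvalues of $A_0$,
$A_1$, $A_0+A_1$ satisfy the hypothesis.
\end{THEOD}

The proof uses every place of $\Q$. Complex conjugation and WKB analysis show
that $Z$ is finite over the space of eigenvalues. The Soul\'e characters carry
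this finiteness over to $\Z_l$ for almost all $l$. Symmetric functions of traces
then become Laplace transforms of $l$-adic measures, and the product formula
forces these measures to have finite support.

Several techniques are borrowed. The control of denominators by a Galois element
follows Litt \cite{Li1}; compare \cite{APS}. The passage to limits of singular
values in the WKB argument is inspired by \cite{KNPS}. The Hankel determinant
argument is of Borel--Dwork type, as in \cite{BR}. The linearity of $L$ is
modelled on the rank one theory of Esnault and Kerz \cite{EK}.

We do not list the characters $E_j$, and we do not prove that they come from
geometry. The prime $2$ is excluded because it is excluded from Gaitsgory's
theorem on de Jong's conjecture. That theorem is used only in \S4.4, to remove
finitely many odd denominators.

Section 2 collects the results we quote. Section 3 proves Theorem C and studies
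$Z$. Section 4 proves Theorem B in \S\S4.1--4.4, and Theorems A and D in \S4.5.
The WKB argument and the rationality criterion do not involve braids, and are
given in two appendices.

\section{Preliminaries}

\subsection{Braids and infinitesimal braids}
Let $W$ be the image of $B$ in $\mathfrak S_n$. Let $\mathcal T_n$ be the Lie
ring generated by the $t_{ij}=t_{ji}$, $i\ne j$, with the relations
$[t_{ij},t_{ab}]=0$ and $[t_{ij},t_{ia}+t_{ja}]=0$ for distinct indices. Put
$\BB_\Z=\Z W\ltimes U\mathcal T_n$ and $\BB=\BB_\Z\otimes\Q$. The part of degree
$m$ is spanned by the \emph{monomials} $w\,t_{i_1j_1}\cdots t_{i_mj_m}$ with
$w\in W$.

Let $J$ be the kernel of $\Z B\to\Z W$. The ring $\bigoplus J^m/J^{m+1}$ is
torsion-free and is identified with $\BB_\Z$ (see \cite{Pa}). For a commutative
ring $k$ put $k[[B]]=\varprojlim kB/J^mkB$, with its filtration $J_k^m$. Then
$\Z_l[[B]]$ is a subring of $\Q_l[[B]]$ with the induced filtration, and it
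contains the pro-$l$ completion $P_n^{(l)}$ of $P_n$.

\subsection{Associators and the Grothendieck--Teichm\"uller group}
The following facts are in \cite{Dr}; we use the conventions of
\cite[\S2]{Ma}.

An associator $\Phi\in\Ass_1(k)$ defines a filtered isomorphism
$\widetilde\Phi$ from $k[[B]]$ to the degree completion of $\BB\otimes k$. It is
the identity on graded quotients. The representation $\widehat\Phi(\rho)$ is
$\widetilde\Phi$ followed by $a\mapsto h^{\deg a}\rho(a)$. For each residue $u$
there is a pure braid $\eta_u$ such that $\widetilde\Phi(\eta_u)$ is conjugate to
$\exp u$. The map $\widetilde\Phi_{KZ}$ is conjugate to the holonomy of the
universal KZ connection at a real base point.

The group $GT(k)$ acts on $k[[B]]$ by automorphisms $b\mapsto b^g$. Its element
$(-1,1)$ acts by the mirror image $b\mapsto\bar b$, which is induced by complex
conjugation of configurations. The subgroup $GT_1(k)$ acts simply transitively
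on $\Ass_1(k)$, and $\widetilde{g.\Phi}(b)=\widetilde\Phi(b^g)$.

We fix $\Phi_0\in\Ass_1(\Q)$ and use it to identify $k[[B]]$ with the completion
of $\BB\otimes k$. We write $b=\sum b_m$ for the decomposition by degree. Let
$\g=\bigoplus\g^m$ be the graded Lie algebra $\mathfrak{grt}_1$ over $\Q$. The
choice of $\Phi_0$ gives $GT(k)=k^\times\ltimes\exp\widehat\g_k$, where
$\widehat\g_k=\prod\g^m\otimes k$. Here $\la\in k^\times$ acts by $\la^m$ in
degree $m$, and $\psi\in\g^m$ acts by a derivation $D_\psi$ of $\BB$ of degree
$m$.

Elements of $\g$ are Lie polynomials in $x,y$. Those with integer coefficients
form a Lie ring $\g_\Z$. Let $c_m$ denote the coefficient of $x^{m-1}y$ in a
series. The terms linear in $y$ in the formulas for the actions give
\begin{equation}\label{cm}
c_m(g.\Phi)=c_m(\Phi)+c_m(\log g)\qquad(g\in GT_1(k)).
\end{equation}
So $c_m\circ\log$ is a homomorphism. Moreover
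$c_m(\Phi_{KZ})=\pm\zeta(m)/(2\pi\ii)^m$.

\begin{theo}[Brown \cite{Br}, OpenAI \cite{OA}; see \cite{Wi}]\label{DD}
The Lie algebra $\g$ is freely generated by one element $\psi_m$ in each odd
degree $m\ge3$, with $c_m(\psi_m)\ne0$.
\end{theo}

We use only the following consequence. The quotient $\g^m/[\g,\g]^m$ is zero
unless $m\geq3$ is odd, and in that case $c_m$ identifies it with $\Q$.

\subsection{Soul\'e characters}
There is a homomorphism $\Gal(\Qb|\Q)\to GT(\Q_l)$ lifting the cyclotomic
character. The resulting action preserves $\Z_l[[B]]$. On $P_n^{(l)}$ it lifts
the outer action on the pro-$l$ fundamental group of the configuration space
\cite{Dr,IM}.

Let $\Gamma_l\subset GT_1(\Q_l)$ be the image of
$\Gal(\Qb|\Q(\mu_{l^\infty}))$. Let $\Gamma_l^m$ be the subgroup of those $g$ for
which $\log g$ has no term of degree less than $m$. Taking the term of degree
$m$ embeds $\Gamma_l^m/\Gamma_l^{m+1}$ in $\g^m_\Z\otimes\Z_l$. The images
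$\mathfrak h_l^m$ form a $\Z_l$-Lie subalgebra $\mathfrak h_l$ \cite{Ih}.

We need three facts about the Soul\'e characters
$\kappa_m:\Gamma_l\to\Z_l(m)$, for $l$ odd and $m\ge3$ odd.
\begin{itemize}
\item On $\Gamma_l^m$ one has $\kappa_m=\pm(l^{m-1}-1)(m-1)!\,c_m\circ\log$
(\cite{Ih}; see \cite[\S2]{Sh}).
\item The character $\kappa_m$ is nonzero. For $l>m+1$ it is surjective if the
$l$-part of the class group of $\Q(\mu_l)$ has trivial eigenspace for the
$(l-m)$-th power of the Teichm\"uller character \cite{IS,MW}.
\item For fixed $m$, this eigenspace is trivial for almost all $l$ \cite{So}.
\end{itemize}

\begin{lemma}\label{soule}
For $l$ odd, $\mathfrak h_l$ spans $\g\otimes\Q_l$. For each $m$, one has
$\mathfrak h_l^m=\g_\Z^m\otimes\Z_l$ for almost all $l$.
\end{lemma}

\begin{proof}
We use a construction of \cite{Ih,Sh}. Let $m\ge3$ be odd. Choose a Galois
element $\gamma$ whose cyclotomic character $\la$ is a positive integer and a
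primitive root modulo $l$. Given $g_1\in\Gamma_l$, put
$g_{j+1}=\gamma g_j\gamma^{-1}g_j^{-\la^j}$. Then $g_j\in\Gamma_l^j$, and
$$\kappa_m(g_m)=\kappa_m(g_1)\prod_{1\le j<m}(\la^m-\la^j).$$
Hence $c_m(\mathfrak h_l^m)$ is nonzero, and equals $\Z_l$ for almost all $l$.
The first assertion now follows from Theorem \ref{DD}. By the same theorem, for
almost all $l$ the module $(\g_\Z^m/[\g_\Z,\g_\Z]^m)\otimes\Z_l$ is zero or is
identified with $\Z_l$ by $c_m$. The second assertion follows by induction
on $m$.
\end{proof}

\subsection{Trace identities}
Let $\cS$ be the graded commutative ring generated by symbols $\tau(a)$, additive
in $a\in\BB_\Z$. Its relations are $\tau(1)=N$ and all the multilinear identities
with integer coefficients that hold between traces of products of $N\times N$
matrices. Its points over an algebraically closed field of characteristic $0$
are the characters of the semisimple representations of $\BB$ of dimension $N$
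\cite{Ro}.

Matrix invariants are generated by traces of words of length less than
$\nu=2^N$ \cite{Pr}. There is therefore a multilinear identity
\begin{equation}\label{procesi}
\tr(X_1\cdots X_\nu)=\sum_\pi a_\pi\tr_\pi(X_1,\dots,X_\nu),\qquad a_\pi\in\Q,
\end{equation}
in which each $\tr_\pi$ is a product of at least two traces of nonempty words. A
monomial of degree at least $\nu$ is a product of $\nu$ monomials of positive
degree. So $\cS[1/M]$ is finitely generated if $M$ is a common denominator of
the $a_\pi$.

\section{The variety of GT-rigid representations}

\subsection{Generalities}
A \emph{test ring} over $k$ is a complete noetherian local domain $(A,\m)$
containing $k$. A $k$-linear map $\theta:k[[B]]\to A$ is \emph{continuous} if,
for each $j$, one has $\theta(J_k^m)\subset\m^j$ for large $m$. The character of
a deformation extends to such a map. If $y=\tr\rho$, the character of
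$\widehat\Phi_0(\rho)$ is
$$T_y(b)=\sum_m y(b_m)h^m.$$

\begin{lemma}\label{stab}
Let $\theta$ be continuous, and let $\mathfrak s$ be the set of
$\psi\in\widehat\g_k$ with $\theta\circ D_\psi=0$.
\begin{itemize}
\item[(i)] The set $\mathfrak s$ is a closed Lie subalgebra, and
$\exp\mathfrak s$ is the stabilizer of $\theta$ in $GT_1(k)$.
\item[(ii)] If $k\supset\Q_l$ with $l$ odd, and $\Gamma_l$ fixes $\theta$, then
$\mathfrak s=\widehat\g_k$.
\item[(iii)] If $\theta=T_y$, then $\mathfrak s$ contains the homogeneous
components of its elements.
\end{itemize}
\end{lemma}

\begin{proof}
If $\theta D=\theta D'=0$ then $\theta[D,D']=0$. Closedness follows from
continuity. Each of the operators $D_\psi$ and $\exp(D_\psi)-1$ is a power series
without constant term in the other. This proves (i). In (ii), the lowest terms
of elements of $\mathfrak s$ span $\g\otimes k$ by Lemma \ref{soule}, and
$\mathfrak s$ is closed. For (iii), evaluate $T_y\circ D_\psi$ on a homogeneous
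element and separate the powers of $h$.
\end{proof}

Thus $\rho$ is GT-rigid if and only if $y\circ D_\psi=0$ for all $\psi\in\g$.
This condition is unaffected by extension of $k$. When it holds, and $g\in GT(k)$
has image $\la$ in $k^\times$, we have
\begin{equation}\label{scale}
T_y(b^g)(h)=T_y(b)(\la h).
\end{equation}

\begin{proof}[Proof of Theorem C]
Part (a) is Lemma \ref{stab}(ii). For (b), define $g_0$ by
$g_0.\Phi_{KZ}=\overline\Phi_{KZ}$. Suppose that the two associators give the same
character. Then $T_y$ is fixed by a conjugate $g$ of $g_0$ in $GT_1(\C)$. By
\eqref{cm},
\begin{equation}\label{g0}
c_m(\log g)=\pm2\zeta(m)/(2\pi\ii)^m\ne0\qquad(m\ge3\text{ odd}).
\end{equation}
The homogeneous components of $\log g$ lie in $\mathfrak s$, and they generate
$\g\otimes\C$ by Theorem \ref{DD}. So $\rho$ is GT-rigid. The converse is clear.
Finally, the coefficients of degree $m$ of $\Phi_{KZ}$ lie in $(2\pi\ii)^{-m}\R$.
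Hence $\overline\Phi_{KZ}$ is the complex conjugate of $\Phi_{KZ}$, which gives
the statement for real $\rho$.
\end{proof}

\subsection{Finiteness}
Let $I\subset\cS_\Q$ be the ideal generated by the $\tau(D_\psi a)$, for
$\psi\in\g$ and $a\in\BB$. Let $\mathbb A^r$ have coordinates $\alpha_{u,i}$,
where $u$ is a residue and $1\le i\le N$. The variety $Z$ is the reduced closed
subscheme of $\Spec(\cS_\Q/I)\times\mathbb A^r$ defined by
$$\tau(u^j)=\sum_i\alpha_{u,i}^j\qquad(1\le j\le N).$$
We write its points as $(y,\alpha)$ and put $\spc(y,\alpha)=\alpha$. The grading
gives an action of $\mathbb G_m$ on $Z$, for which $\spc$ is equivariant.

\begin{prop}\label{finite}
The quotient of $\cS_\Q$ by $I$ and the $\tau(u^j)$, $1\le j\le N$, is
finite-dimensional. The map $\spc:Z\to\mathbb A^r$ is finite.
\end{prop}

\begin{proof}
A complex point of this quotient is a semisimple GT-rigid representation $\rho$
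with nilpotent residues. Fix $j$, keep the $z_i$ with $i\ne j$ at real positions,
and let $z_j$ vary. Then \eqref{kz} becomes a Fuchsian system with parameter
$s=h/2\pi\ii$, whose residues are nilpotent, including the one at infinity.
Formula \eqref{scale} for $g=(-1,1)$ says that $T_y(\bar b)(h)=T_y(b)(-h)$. By
Proposition \ref{wkb} in Section 5, the $\rho(t_{ij})$ with $i\neq j$ generate a
nilpotent associative algebra.

The Lie subalgebra generated by these $t_{ij}$ is an ideal of $\mathcal T_n$.
Their common kernel in a simple $\mathcal T_n$-subquotient of $\rho$ is therefore
a nonzero submodule. So they act by zero on every such subquotient. This holds
for all $j$. Hence the ideal of elements of positive degree in $\BB$ acts
nilpotently, and $\rho$ factors through $W$.

The quotient ring is thus finitely generated and has finitely many complex
points, so it is finite-dimensional. The last assertion follows from the graded
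Nakayama lemma.
\end{proof}

\subsection{Estimates}
For a place $v$ of $\Q$, let $\C_v$ be the completed algebraic closure of $\Q_v$.

\begin{lemma}\label{est}
Fix $b\in B$ and a bounded subset of $\C_v^r$. There is a constant $c$ such that,
for all $(y,\alpha)\in Z(\C_v)$ with $\alpha$ in this subset and all $m$,
$$|y(b_m)|_v\le c^{m+1}/m!\quad(v=\infty),\qquad
|y(b_m)|_v\le c^{m+1}\quad(v\ne\infty).$$
\end{lemma}

\begin{proof}
By Proposition \ref{finite}, each regular function on $Z$ is bounded on these
points. Put $c_0=1+\sum|a_\pi|_v$. Choose $c_1$ such that
$|y(a)|_v\le c_1^m/c_0$ for all monomials $a$ of degree $m$, for $1\le m<\nu$. By
\eqref{procesi} and induction, the same bound holds for all $m\geq1$.

Let $v=\infty$. By GT-rigidity we may compute $y(b_m)$ from the KZ holonomy along
a smooth path. Its part of degree $m$ is a combination of monomials whose
coefficients are iterated integrals. The sum of their absolute values is at most
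$c_2^m/m!$ for some $c_2$. This gives the bound.

Let $v=l$. Choose a Galois element $\gamma$ with cyclotomic character
$\la=1+l^2$. It acts by $\la^j$ on $J_{\Z_l}^j/J_{\Z_l}^{j+1}$. So the operator
$\prod_{0\le j<m}(\gamma-\la^j)$ sends $b$ to an element $b'$ of $J^m_{\Z_l}$, and
$b'_m$ is a $\Z_l$-combination of monomials. By \eqref{scale},
$$y(b'_m)=y(b_m)\prod_{0\le j<m}(\la^m-\la^j).$$
The product has valuation $2m+v_l(m!)\le3m$, which gives the bound.
\end{proof}

\subsection{Examples}
GT-rigidity is preserved by direct sums, tensor products, Schur functors and
rescaling of the $t_{ij}$. It is strictly weaker than ordinary rigidity. For
instance, a character of degree $2$ of $P_3$ is determined by the eigenvalues of
the $\eta_u$, so every representation of $\mathcal T_3$ in $\mathfrak{sl}_2$ is
GT-rigid. Its symmetric square is then GT-rigid too. For generic parameters, this
square lies on a surface of irreducible representations with the same residue
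eigenvalues. By Proposition \ref{finite}, only finitely many points of that
surface are GT-rigid.

\section{Galois action and $q$-deformations}

\subsection{Finiteness over $\Z_l$}
Choose finitely many generators $\tau(D_{\psi_i}a_i)$ of $I$, with
$\psi_i\in\g_\Z$ and $a_i\in\BB_\Z$ homogeneous and $D_{\psi_i}a_i\in\BB_\Z$.
Consider the quotient of $\cS[1/M]$ by these elements and the $\tau(u^j)$,
$1\le j\le N$. It is a finitely generated ring, and it is finite-dimensional over
$\Q$ by Proposition \ref{finite}. After enlarging $M$, it is a finite
$\Z[1/M]$-module.

We call a prime $l$ \emph{good} if $l\nmid 2M$ and all the $\psi_i$ lie in
$\mathfrak h_l$. By Lemma \ref{soule}, almost all primes are good.

Let $l$ be good. Let $C$ be a complete algebraically closed valued extension of
$\Q_l$, of infinite transcendence degree, and let $(y,\alpha)\in Z(C)$. Choose a
basis $\beta_1,\dots,\beta_d$ of the $\Z_l$-module $G\subset C$ spanned by the
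coordinates of $\alpha$. Then $\alpha=\iota(\beta)$ for an injective linear map
$\iota$ with coefficients in $\Z_l$. Consider
$$\Lambda=\Z_l[[x_1,\dots,x_d]]\longrightarrow C[[h]],\qquad
x_i\mapsto \exp(\beta_ih)-1.$$
If we view $\Lambda$ as the ring of $\Z_l$-valued measures on $G$, this map sends
$\mu$ to $\int_G\exp(zh)\,d\mu(z)$. Polynomials are dense in the continuous
functions on a compact subset of $C$ \cite{Ka}, so the map is injective. We
identify $\Lambda$ with its image.

\begin{prop}\label{ladic}
Let $\cR\subset C[[h]]$ be the ring generated by $\Lambda$ and $T_y(\Z_l[[B]])$.
\begin{itemize}
\item[(i)] The ring $\cR$ is finite over $\Lambda$.
\item[(ii)] Let $A$ be a test ring over $\Q_l$, and let $\phi:\cR\to A$ be a
homomorphism of $\Z_l$-algebras with $\phi(x_i)\in\m$. Then $\phi\circ T_y$
extends to a continuous linear map $\theta:\Q_l[[B]]\to A$, and
$$\bigl(\theta|_\BB,\ \iota(\log(1+\phi(x)))\bigr)\in Z(A).$$
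\end{itemize}
\end{prop}

\begin{proof}
(i) Let $F^m$ be the $\Z_l$-span of the products $T_y(b^{(1)})\cdots T_y(b^{(j)})$
with $b^{(i)}\in J_{\Z_l}^{m_i}$ and $\sum m_i\ge m$. This is a multiplicative
filtration, and $F^m\subset h^mC[[h]]$. Since $T_y$ satisfies the trace
identities, there is a surjection of graded rings
$$\cS\otimes\Z_l\longrightarrow\bigoplus_m F^m/F^{m+1}.$$
It sends $\tau(a)$ to the class of $T_y(b)$, for any $b\in J^m_{\Z_l}$ with
$b_m=a$.

Take $g\in\Gamma_l$ such that $\log g$ has lowest term $\psi_i$, and let $b$ lift
$a_i$. Then $b^g-b$ lifts $D_{\psi_i}a_i$, and $T_y(b^g-b)=0$. So the surjection
kills $\tau(D_{\psi_i}a_i)$. It sends $\tau(u^j)$ to the class of
\begin{equation}\label{X}
X_{u,j}=T_y\bigl((\eta_u-1)^j\bigr)
=\sum_i\bigl(\exp(\alpha_{u,i}h)-1\bigr)^j\ \in\ (x)^j\Lambda .
\end{equation}

By the choice of $M$ and the graded Nakayama lemma, $\bigoplus F^m/F^{m+1}$ is a
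finite module over the polynomial ring in the $X_{u,j}$. Choose homogeneous
generators, of degrees at most $m_0$, and lift them to $r_1,r_2,\dots\in F^0$. By
successive approximation, each element of $F^m$ is a combination of the $r_i$
whose coefficients are power series in the $X_{u,j}$ of weighted order at least
$m-m_0$. The remainders tend to zero because $F^m\subset h^mC[[h]]$. Hence
$\cR=\sum\Lambda r_i$, and
\begin{equation}\label{cont}
T_y(J_{\Z_l}^m)\subset(x)^{m-m_0}\cR\qquad(m\ge m_0).
\end{equation}

(ii) By \eqref{cont}, $\phi\circ T_y$ sends $J^m_{\Z_l}$ into $\m^{m-m_0}$. It
therefore extends to a continuous linear map $\theta$. By linearity and
continuity, $\theta$ satisfies the trace identities and is fixed by $\Gamma_l$.
By Lemma \ref{stab}(ii), $\theta\circ D_\psi=0$ for all $\psi$.

Put $\alpha'=\iota(\log(1+\phi(x)))$. The restriction of $\phi$ to $\Lambda$ is
$(x)$-adically continuous. So \eqref{X} gives
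$\theta((\eta_u-1)^j)=\sum_i(\exp\alpha'_{u,i}-1)^j$ for all $j$. Since $u$ is
conjugate to $\log\eta_u$, we get $\theta(u^j)=\sum_i(\alpha'_{u,i})^j$.
\end{proof}

\subsection{Linearity}
From now on $Y$ is an irreducible component of $Z_{\Qb}$, and $L=\spc(Y)$. By
Proposition \ref{finite}, $L$ is closed and $\dim L=\dim Y$.

\begin{prop}\label{linear}
The variety $L$ is a linear subspace defined over $\Q$.
\end{prop}

\begin{proof}
Let $l$ be good, and choose any embedding $\Qb\subset\Qb_l\subset C$. Let
$(y,\alpha)\in Y(C)$ be generic over $\Qb_l$, and use the notation of \S4.1. Then
$L$ is contained in the image of $\iota$, a subspace of dimension $d$ defined over
$\Q_l$. We show that $\dim Y=d$.

The ring $\widehat\Lambda=\Q_l[[x]]$ is the completion of $\Lambda$ at the prime
$(x)$, so it is flat over $\Lambda$. The finite torsion-free $\Lambda$-module
$\cR$ embeds in a free one. Hence $\widehat\cR=\cR\otimes_\Lambda\widehat\Lambda$
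is finite and torsion-free over $\widehat\Lambda$. Let $\mathfrak p$ be a minimal
prime of $\widehat\cR$ contained in the kernel of $\widehat\cR\to C[[h]]$. It
consists of zero divisors, so $\mathfrak p\cap\widehat\Lambda=0$. Thus
$A=\widehat\cR/\mathfrak p$ is a test ring containing $\widehat\Lambda$.

Proposition \ref{ladic} gives a point of $Z(A)$ above $\iota(\log(1+x))$. Let
$Y'$ be the closure of its image in $Z_{\Q_l}$. It is irreducible. It has
dimension $d$, because the $\log(1+x_i)$ are algebraically independent and $\spc$
is finite. Under $A\to C[[h]]$ the point becomes $h\cdot(y,\alpha)$. So $Y'$
contains the $\mathbb G_m$-orbit of $(y,\alpha)$, and hence $Y'_{\Qb_l}$ contains
$Y$. Since $Y$ is a component and $Y'_{\Qb_l}$ is equidimensional, $\dim Y=d$.

It follows that $L$ is linear, and defined over $\Q_l$ for every good $l$ and
every embedding. Almost all primes therefore split completely in its field of
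definition. That field is $\Q$.
\end{proof}

\subsection{Exponential sums}
Choose an isomorphism $\iota:\Z^d\to L\cap\Z^r$, and let $h_1,\dots,h_d$ be the
resulting coordinates on $L$. Let $\Delta\subset L$ be a proper closed subset,
defined over $\Q$, outside which the reduced variety $\spc^{-1}(L)$ is \'etale
over $L$. For $b\in B$ and $\alpha\in L\setminus\Delta$, consider
\begin{equation}\label{Pi}
\prod_{(y,\alpha)\in Z}\bigl(X-T_y(b)\bigr),
\end{equation}
the product being taken over the geometric fibre. Its coefficient of $X^jh^m$ is
a rational function of $\alpha$, defined over $\Q$ and homogeneous of degree $m$.
This function is integral over $\Q[h_1,\dots,h_d]$, so it is a polynomial.
Setting $h=1$, we obtain a monic polynomial
$$\Pi_b\in\Q[[h_1,\dots,h_d]][X].$$

\begin{lemma}\label{int}
For good $l$, the coefficients of $\Pi_b$ lie in
$\Z_l[[e^{h_1}-1,\dots,e^{h_d}-1]]$.
\end{lemma}

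\begin{proof}
Take $\beta_1,\dots,\beta_d\in C$ algebraically independent over $\Q_l$, and put
$\alpha=\iota(\beta)$. Since $L\cap\Z^r$ is a direct summand of $\Z^r$, the
$\beta_i$ are a basis of the module $G$ of \S4.1. The substitution
$h_i\mapsto\beta_ih$ is injective on $\Q_l[[h_1,\dots,h_d]]$, and it sends $\Pi_b$
to \eqref{Pi}. So we must show that \eqref{Pi} has coefficients in $\Lambda$.

These coefficients are integral over $\Lambda$ by Proposition \ref{ladic}(i), and
$\Lambda$ is integrally closed. Let $\Omega$ be an algebraic closure of $C((h))$.
It is enough to show that they are fixed by every automorphism $\phi$ of $\Omega$
that fixes $\Lambda$ pointwise.

Let $(y,\alpha)\in Z(C)$, with associated ring $\cR$. The ring $\phi(\cR)$ is
finite over $\Lambda$, so it lies in some $A=C[[h^{1/j}]]$. By Proposition
\ref{ladic}(ii), $\phi\circ T_y$ comes from a point of $Z(A)$ above $h\alpha$.
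Rescaling by $h^{-1}$ gives a point of $Z(\Omega)$ above $\alpha$. The fibre above
$\alpha$ is finite over $C$, so this is a $C$-point $(y',\alpha)$. Therefore
$\phi\circ T_y=T_{y'}$ on $B$. The map $y\mapsto y'$ is injective, because the
restriction of $T_y$ to $B$ determines $y$. Thus $\phi$ permutes the factors of
\eqref{Pi}.
\end{proof}

Write a coefficient of $\Pi_b$ as $\sum a_{\mathbf m}h^{\mathbf m}/\mathbf m!$, in
multi-index notation. Lemma \ref{est} bounds its homogeneous parts on the unit
polydisc of $\C_v^d$, first outside $\Delta$ and then everywhere by continuity.
The Cauchy inequalities give $|a_{\mathbf m}|_v\le C_v^{|\mathbf m|+1}$ for every
place $v$. By Lemma \ref{int} and Proposition \ref{hankel} in Section 6,
$$\Pi_b\in\Q[q_1^{\pm1},\dots,q_d^{\pm1}][X],\qquad q_i=\exp(h_i/D),$$
for some integer $D\geq1$.

We next factor $\Pi_b$. Let $\mathbb T$ be the torus over $\Qb$ with coordinates
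$q_i$. Let $\mathbb T'\to\mathbb T$ be the normalization of the cover defined by
an irreducible factor of $\Pi_b$. By Lemma \ref{est}, the series
$t_b=\sum_m\tau(b_m)$ converges locally uniformly on $Z(\C)$. Near a point of
$L(\C)\setminus\Delta$, the roots of $\Pi_b$ are the values of $t_b$ on the sheets
of $\spc^{-1}(L)$, so they are holomorphic. Hence $\mathbb T'\to\mathbb T$ is
\'etale above the image of such a point.

Every fibre of $L(\C)\to\mathbb T(\C)$ is Zariski dense in $L$, and so meets the
complement of $\Delta$. Thus $\mathbb T'\to\mathbb T$ is \'etale everywhere. A
finite \'etale cover of a torus over $\Qb$ is split by a power map. After
enlarging $D$, all the roots of $\Pi_b$ lie in $\Qb[q_1^{\pm1},\dots,q_d^{\pm1}]$.

Since $Y$ is irreducible, one of these roots, say $E(b)$, satisfies
\begin{equation}\label{E}
t_b=E(b)\circ\spc\qquad\text{on }Y(\C).
\end{equation}
Comparing homogeneous parts, we see that each $\tau(b_m)$ restricts on $Y$ to a
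polynomial in $\alpha$. The elements $b_m$ span $\BB$. So the surjection
$\spc:Y\to L$ is a closed immersion, hence an isomorphism.

The function $E$ satisfies the trace identities. By \eqref{procesi}, its values
are polynomials over $\Q$ in its values on finitely many braids. We can therefore
choose $D$, and a number field $K$ containing all the coefficients, independently
of $b$. This proves Theorem B, apart from integrality.

\subsection{Integrality}
We use de Jong's conjecture in the following form.

\begin{theo}[\cite{dJ,Ga}; see {\cite[\S9]{Es}}]\label{dJ}
Let $X$ be a smooth geometrically connected quasi-projective variety over $\F_p$.
Let $F$ be a local field of odd characteristic $l\ne p$. A continuous absolutely
irreducible representation $\pi_1(X_{\overline\F_p})\to GL_N(F)$ whose
isomorphism class is fixed by a power of Frobenius has finite image.
\end{theo}

Fix an odd prime $l$ and an embedding $\Qb\subset\Qb_l$. Given a braid, we can
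find $\alpha\in\iota(D\Z^d)$ at which the exponents occurring in its trace take
distinct values. So it suffices to prove the following. For
$(y,\alpha)\in Y(\Qb)$ with $\alpha\in\iota(D\Z^d)$, the Laurent polynomials
$T_y(b)$ in $q=e^h$ have $l$-integral coefficients.

Let $\chi_b$ be the characteristic polynomial attached to the character $T_y$ at
$b$. Its coefficients lie in $K[q^{\pm1}]$. It is enough to show that they are
$l$-integral for $b\in P_n$. Indeed, every braid has a power in $P_n$, so its
eigenvalues are then integral over $\overline\Z_l[q^{\pm1}]$.

Since $P_n$ is finitely generated, the coefficients of the $\chi_b$, $b\in P_n$,
generate a finitely generated ring \cite{Do,Se}. At $q=1$ we have
$\chi_b=(X-1)^N$. So we can choose generators
$$f_i=\sum_{j\ge1}f_{ij}(q-1)^j.$$
Suppose that one of them is not $l$-integral. The $f_{ij}$ are then $l$-adically
bounded and not all integral. Hence $|f_{ij}|^{-1/j}$ attains a minimum, which is
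less than $1$. Write this minimum as $|\varpi|$, with $\varpi$ in a finite
extension $K'$ of $K\Q_l$. Let $\cO$ be the ring of integers of $K'$ and $\F$ its
residue field. Put $q=1+\varpi\xi$. Then the $f_i$ lie in $\cO[[\xi]]$, and their
reductions lie in $\xi\F[\xi]$ and are not all zero. So the reductions
$\overline\chi_b$ are defined, and some of them depend on $\xi$.

Recall that an absolutely irreducible representation over a discretely valued
field preserves a lattice if its traces are integral. Realize $T_y|_{P_n}$ as a
sum of absolutely irreducible representations over a finite extension of
$K'(\xi)$, and reduce it at an extension of the Gauss valuation. After
semisimplification we get a representation $\overline R$ of $P_n$ over a finite
extension $F$ of $\F((\xi))$, with characteristic polynomials $\overline\chi_b$.
We may assume that its constituents are absolutely irreducible. Then $\overline R$
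preserves a lattice, and its reduction is unipotent. Its image therefore lies in
a pro-$l$ group, and $\overline R$ extends continuously to $P_n^{(l)}$.

The polynomial $\chi_b\in K'[[\xi]][X]$ is also defined for $b\in P_n^{(l)}$, and
each of its coefficients in $K'$ is continuous in $b$. By density, $\chi_b$ lies
in $\cO[[\xi]][X]$ and reduces to the characteristic polynomial of
$\overline R(b)$. By \eqref{scale}, a Galois element with cyclotomic character
$\la$ acts on the $\chi_b$ through
$$\xi\mapsto\frac{(1+\varpi\xi)^\la-1}{\varpi}\equiv\la\xi\pmod\varpi.$$
By the Brauer--Nesbitt theorem, the class of $\overline R$ is fixed by
$\Gal(\Qb|\Q(\mu_l))$.

Let $p\ne l$ be a prime. The configuration space has a smooth normal crossings
compactification over $\Z$. So specialization identifies $P_n^{(l)}$ with its
pro-$l$ fundamental group over $\overline\F_p$, compatibly with Frobenius. By
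Theorem \ref{dJ}, the constituents of $\overline R$ have finite image. Then no
$\overline\chi_b$ depends on $\xi$, a contradiction. This completes the proof of
Theorem B.

\subsection{Consequences}

\begin{proof}[Proof of Theorem A]
Take for the $E_j$ the characters $E$ attached to the components of $Z_{\Qb}$.
Let $\theta$ be the character of a deformation, extended to $k[[B]]$.

Suppose that the deformation is GT-rigid. By Lemma \ref{stab}, $\theta|_\BB$ and
the eigenvalues $\alpha$ of the residues define a point of $Z$ over the field of
Puiseux series. This point lies on some component $Y$, and the coordinates of
$\alpha$ have positive valuation. By \eqref{E}, $\theta(b)=\sum\theta(b_m)$ is the
value of $E(b)$ at $q_i=\exp(h_i(\alpha)/D)$.

Conversely, suppose that $\theta|_B$ is a specialization of $E$ as in the
statement. The logarithms of the $q_i$ define a point $\alpha$ of $L$ with
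coordinates of positive valuation, and hence a point $(y,\alpha)$ of $Y$. For
homogeneous $a$, the value $y(a)$ is a form of degree $\deg a$ in $\alpha$. So $y$
extends continuously to $k[[B]]$. It agrees with $\theta$ on $B$, and thus
everywhere. Therefore $\theta\circ D_\psi=0$ for all $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Send $t_{12},t_{23},t_{13}$ to $A_0,A_1,-A_0-A_1$. The centre of $P_3$ acts
trivially, and for $(z_1,z_2,z_3)=(0,z,1)$ the connection \eqref{kz} is the given
system. Apply Theorem C(b), then Theorem B. Real semisimple pairs that are
conjugate over $\C$ are conjugate over $\R$.
\end{proof}

\begin{cor}
Let $\rho$ be a complex semisimple GT-rigid representation whose residues have
rational eigenvalues. Then $\rho$ is defined over $\Qb$, and there is an integer
$D\ge1$ such that its character $T_y$ takes values in $\Qb[q^{\pm1}]$, with
$q=e^{h/D}$. Moreover:
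\begin{itemize}
\item[(i)] The connections \eqref{kz}, with parameter $s=h/2\pi\ii D$, form a
periodic pencil in the sense of \cite{EV}. That is, the shift $s\mapsto s+1$ is
induced by a gauge transformation rational in $s$ and the $z_i$.
\item[(ii)] For $l$ odd and $\zeta\in\mu_{l^\infty}$, the specialization at
$q=\zeta$ extends to a continuous $l$-adic character of the profinite completion
of $B$, fixed by $\Gal(\Qb|\Q(\zeta))$.
\end{itemize}
\end{cor}

\begin{proof}
The first assertions follow from Theorem B. For generic $s$, the monodromy
representations at $s$ and $s+1$ are semisimple and have the same character. So
(i) follows from \cite[Theorem 4.1]{EV}, by which a regular singular pencil with
periodic monodromy is periodic. For (ii), integrality and density show that
$T_y(\Z_l[[B]])\subset\cO[[q-1]]$, with $\cO$ finite over $\Z_l$. Evaluate at
$\zeta$ and use \eqref{scale}.
\end{proof}

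\section{Appendix: Fuchsian systems with nilpotent residues}

\begin{prop}\label{wkb}
Let $a_1,\dots,a_m$ be distinct real numbers. Let $A_1,\dots,A_m\in M_N(\C)$ be
nilpotent matrices with nilpotent sum. Let $M_s$ be the monodromy of
$$F'=s\sum_i\frac{A_i}{z-a_i}\,F.$$
Suppose that $\tr M_s(\gamma)=\tr M_{-s}(\bar\gamma)$ for all $s\in\C$ and all
loops $\gamma$. Then the $A_i$ generate a nilpotent associative algebra.
\end{prop}

\begin{proof}
We may replace $(A_i)$ by its semisimplification, and must then show that
$A_i=0$. For a simple loop $\gamma_i$ around $a_i$ we have
$M_s(\gamma_i)=1+2\pi\ii sA_i+O(s^2)$. This has two consequences. If the traces of
$M_s$ do not depend on $s$, then all nonempty words in the $A_i$ have trace zero,
and $A_i=0$. Also, by Burnside's theorem, $M_s$ is semisimple for $s$ outside a
discrete set.

\smallskip
\emph{Step 1: the scale.}
By the cyclic vector lemma, a gauge transformation $P\in GL_N(\C(z,s))$ turns the
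system into a scalar equation
$$f^{(N)}+\sum_{j=1}^N p_j(z,s)f^{(N-j)}=0.$$
Put $\epsilon=\max_j(\deg_sp_j)/j$. Let $S\subset\mathbb P^1(\C)$ be a finite set,
stable under conjugation and containing $\infty$ and the $a_i$. We take it large
enough that, outside $S$, the expansions at $s=\infty$ of $P^{\pm1}$ and of the
$p_j$ converge locally uniformly.

If $\epsilon\le0$, the $p_j$ stay bounded as $s\to\infty$ along any loop avoiding
$S$. The traces of $M_s$ are then bounded entire functions, hence constant, and we
are done.

Assume that $\epsilon>0$; we derive a contradiction. Put $t=s^\epsilon$. The vector
$V=(t^{-j}f^{(j)})_{0\le j<N}$ satisfies $V'=t\,\Theta(z,s)V$. Outside $S$, the
matrix $\Theta$ is holomorphic at $s=\infty$ in a root of $1/s$. Its limit
$\Theta_\infty(z)$ is the companion matrix of a polynomial different from $X^N$.
Enlarge $S$ so that the eigenvalues of $\Theta_\infty$ have constant multiplicities
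outside $S$.

Let $s$ tend to infinity along a ray, and write $t=|t|e^{\ii\vartheta}$. The
parameter corresponding to $-s$ is $\omega t$, with $\omega=e^{\ii\pi\epsilon}$. Fix
$z_0\notin S$ such that $\Theta_\infty(z_0)$ is not nilpotent. We choose the ray so
that
\begin{equation}\label{ray}
e^{\ii\vartheta}\la\ne\overline{e^{\ii\vartheta}\omega\la'}
\end{equation}
for every nonzero eigenvalue $\la$ of $\Theta_\infty(z_0)$ and every eigenvalue
$\la'$ of $\Theta_\infty(\bar z_0)$.

By Gronwall's lemma, parallel transport for the parameters $\pm s$ is
$e^{O(|t|)}$ along paths of bounded length in a compact set avoiding $S$. We call
this the \emph{transport bound}.

\smallskip
\emph{Step 2: local solutions.}
We use Sibuya's block-diagonalization theorem \cite[\S26]{Wa}. On a small disc
around any point outside $S$, and for large $s$ on the ray, it gives a gauge
transformation that is bounded, has bounded inverse, and splits the system
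according to the distinct eigenvalues of $\Theta_\infty$. Each block has the form
$t(\la(z)+\mathcal N(z)+o(1))$, with $\mathcal N(z)$ nilpotent.

For any $\delta>0$, the closed disc is covered by finitely many open sets on each
of which $\|\mathcal N\|<\delta$ for a suitable constant norm. By Gronwall's lemma,
parallel transport for $t(\mathcal N+o(1))$ is therefore $e^{o(|t|)}$. So on the
disc the original system has a fundamental solution
\begin{equation}\label{local}
U(z,s)\,\mathrm{diag}\bigl(e^{tf_1(z)},\dots,e^{tf_N(z)}\bigr),\qquad
\|U^{\pm1}\|\le e^{o(|t|)},
\end{equation}
where the $f_i'$ are the eigenvalues of $\Theta_\infty$. The same holds for $-s$ on
the conjugate disc, with exponents $\omega t\,g_j$.

\smallskip
\emph{Step 3: subharmonic limits.}
Let $F_s$ be a multivalued fundamental solution. For $s$ outside a discrete set,
the representations $M_s$ and $\gamma\mapsto M_{-s}(\bar\gamma)$ are semisimple and
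have the same character. So there is an invertible matrix $Q_s$ such that
$$G_s(z)=F_s(z)\,Q_s\,F_{-s}(\bar z)^{-1}$$
is single-valued. For $1\le e\le N$ put
$$v_{e,s}(z)=\frac1{|t|}\log
\frac{\|\wedge^eG_s(z)\|}{\|\wedge^eG_s(z_0)\|}.$$
These functions are locally uniformly bounded outside $S$, by the transport bound.

On a disc as in Step 2, $G_s$ differs from a matrix
$$H_s(z)=\mathrm{diag}(e^{tf_i(z)})\,Q'_s\,
\mathrm{diag}(e^{-\omega tg_j(\bar z)}),\qquad Q'_s\text{ constant in }z,$$
by left and right factors which, with their inverses, are $e^{o(|t|)}$. Consider
the harmonic functions
$$\varphi_i(z)=\mathrm{Re}\bigl(e^{\ii\vartheta}f_i(z)\bigr),\qquad
\psi_j(z)=\mathrm{Re}\bigl(e^{\ii\vartheta}\omega g_j(\bar z)\bigr).$$
Write $\varphi_I$ and $\psi_J$ for their sums over subsets. Taking the minors of
$H_s$ gives
$$v_{e,s}=\max_{|I|=|J|=e}\bigl(\varphi_I-\psi_J+c_{IJ}(s)\bigr)+o(1),$$
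with constants $c_{IJ}(s)\in[-\infty,\infty)$ that are bounded above.

Cover $\mathbb P^1\setminus S$ by countably many such discs, and pass to a sequence
of values of $s$ along which all the $c_{IJ}(s)$ converge in $[-\infty,\infty)$.
Then $v_{e,s}$ converges locally uniformly to a function $v_e$. Locally
$v_e=\max(\varphi_I-\psi_J+c_{IJ})$, so $v_e$ is subharmonic.

\smallskip
\emph{Step 4: the limits vanish.}
We show that $v_e$ is bounded above near each $a\in S$. Let $z$ be a local
coordinate at $a$, and $w$ the conjugate coordinate at $\bar a$. Let $A$ be the
residue at $a$; it is nilpotent, possibly zero. There are no resonances, so
$F_s(z)$ is the product of an invertible holomorphic matrix, $z^{sA}$, and a
constant matrix. The same holds for $F_{-s}(w)$. Hence, on a small closed bidisc
independent of $s$,
$$\wedge^e\bigl(F_s(z)Q_sF_{-s}(w)^{-1}\bigr)
=\sum_{0\le i,j< N^2}G_{ij}(z,w)\log^iz\,\log^jw,$$
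with $G_{ij}$ holomorphic.

On the distinguished boundary, and for any fixed finite set of branches of the
logarithms, the transport bound shows that the left side is at most
$e^{c|t|}\|\wedge^eG_s(z_0)\|$. By Lagrange interpolation in $\log z$ and $\log w$,
the $G_{ij}$ satisfy the same bound there, up to a constant factor. By the maximum
principle they satisfy it on the whole bidisc. Putting $w=\bar z$, we get
$v_e\le c$ near $a$.

Thus $v_e$ extends to a subharmonic function on $\mathbb P^1(\C)$. It is constant,
and equal to $v_e(z_0)=0$.

\smallskip
\emph{Step 5: the contradiction.}
Apply Gaussian elimination with complete pivoting to $H_s(z_0)$. After reordering
rows and columns, this writes $H_s(z_0)$ as a product of a lower unitriangular
matrix, a diagonal matrix $\mathrm{diag}(d_i)$, and an upper unitriangular matrix.
The triangular factors have entries of modulus at most $1$, and
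$|d_{i+1}|\le2|d_i|$. So the leading minor $d_1\cdots d_e$ is comparable to
$\|\wedge^eH_s(z_0)\|$, with constants depending only on $N$.

Along a subsequence, the orderings $i_1,\dots,i_N$ and $j_1,\dots,j_N$ do not depend
on $s$. Let $I_e$ and $J_e$ consist of their first $e$ terms. The harmonic function
$\varphi_{I_e}-\psi_{J_e}+c_{I_eJ_e}$ is at most $v_e=0$ near $z_0$, with equality
at $z_0$. It is therefore constant. Taking differences, $\varphi_{i_e}-\psi_{j_e}$
is constant for every $e$. Applying $\partial/\partial z$ gives
$$e^{\ii\vartheta}f'_{i_e}(z_0)
=\overline{e^{\ii\vartheta}\omega\,g'_{j_e}(\bar z_0)}.$$
For some $e$ the eigenvalue $f'_{i_e}(z_0)$ is nonzero. This contradicts
\eqref{ray}.
\end{proof}

\section{Appendix: A rationality criterion}

\begin{prop}\label{hankel}
Let $F=\sum a_{\mathbf m}h^{\mathbf m}/\mathbf m!\in\Q[[h_1,\dots,h_d]]$. Suppose
that
\begin{itemize}
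\item[(i)] for every place $v$ there is $C_v$ with
$|a_{\mathbf m}|_v\le C_v^{|\mathbf m|+1}$;
\item[(ii)] $F\in\Z_l[[e^{h_1}-1,\dots,e^{h_d}-1]]$ for all primes $l$ outside a
finite set $\Sigma$.
\end{itemize}
Then $F\in\Q[e^{\pm h_1/D},\dots,e^{\pm h_d/D}]$ for some $D\ge1$.
\end{prop}

\begin{proof}
First let $d=1$. Put $H_j=\det(a_{i+i'})_{0\le i,i'\le j}$. For
$v\in\Sigma\cup\{\infty\}$, condition (i) gives $|H_j|_v\le e^{O(j^2)}$. For
$l\notin\Sigma$ there is a $\Z_l$-valued measure $\mu_l$ on $\Z_l$ with
$a_m=\int z^md\mu_l$. Row and column operations replace $z^i$ by $i!\binom zi$, so
$$H_j=\Bigl(\prod_{i\le j}i!\Bigr)^2
\det\Bigl(\int\binom zi\binom z{i'}d\mu_l\Bigr).$$
The last determinant lies in $\Z_l$. Also
$\prod_{l\notin\Sigma}|i!|_l\le e^{O(i)}/i!$. Hence
$$\prod_v|H_j|_v\le e^{O(j^2)}\Bigl(\prod_{i\le j}i!\Bigr)^{-2},$$
which tends to $0$. By the product formula, $H_j=0$ for all large $j$.

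By Kronecker's theorem, there is a monic $Q\in\Q[z]$ with $Q(d/dh)F=0$. Take $Q$ of
least degree; this degree is unchanged by extension of scalars. For
$l\notin\Sigma$ we have $Q(z)\mu_l=0$. So $\mu_l$ is a combination of Dirac masses
at roots of $Q$ in $\Z_l$. By minimality, the roots of $Q$ are simple and all lie
in $\Z_l$. This holds for almost all $l$, so the roots are rational. Thus
$F=\sum e_\la\exp(\la h)$ with $\la\in\Q$ and $e_\la\in\Q^\times$.

Each $e_\la\la^m$ is a fixed linear combination of $a_m,\dots,a_{m+\deg Q}$. Hence
\begin{equation}\label{height}
|\la|_v\le\limsup_m|a_m|_v^{1/m}\ \text{ for all }v,\qquad
|\la|_l\le1\ \text{ for }l\notin\Sigma.
\end{equation}

For general $d$, expand $F$ in powers of $e^{h_2}-1,\dots,e^{h_d}-1$. Each
coefficient is a series in $h_1$ that satisfies (ii). It is a finite rational
combination of derivatives of $F$ at $h_2=\dots=h_d=0$. So it satisfies (i), and
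the upper limit in \eqref{height} is at most $C_v$. By \eqref{height}, the
exponents of all these coefficients lie in a single finite set of rational
numbers. The operator $\prod(\partial/\partial h_1-\la)$, taken over this set, kills
$F$. The same argument applies to each variable, and the result follows.
\end{proof}

\end{document}
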